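\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}

\newcommand{\M}{\mathcal{M}}
\newcommand{\SM}{\mathcal{S}(\mathcal{M},\tau)}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\ca}{c_{\rm abs}}
\newcommand{\db}{\overline{\partial}}

\begin{document}

\title[Fuglede theorem for arbitrary ideals]{Fuglede theorem for arbitrary ideals and quasi-Banach symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a normal operator $X$, we determine up to absolute constants how large the singular values of $[X^*,Y]$ can be, given bounds on the singular values of $[X,Y]$ and on $\|X\|\|Y\|$. The answer is a non-linear truncation of the Calder\'on operator. As a consequence, we describe all pairs of two-sided ideals $\I,\J$ of $B(H)$, normed or not, for which $[X,Y]\in\I$ implies $[X^*,Y]\in\J$. We solve the same problem in factors of type II. We also extend the Boyd index criterion of Potapov, Sukochev, Tomskova and Zanin from Banach to quasi-Banach symmetric spaces, and show that the only quasi-Banach ideals which satisfy the Fuglede implication but not the Fuglede inequality are $K(H)$ and $B(H)$.
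\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be a normal operator on a separable infinite-dimensional Hilbert space $H$. Fuglede \cite{Fug} proved that
\[
[X,Y]=0\quad\Rightarrow\quad [X^*,Y]=0,\qquad Y\in B(H).
\]
There are two ways to ask whether this survives a perturbation. For a two-sided ideal $\I\subset B(H)$ one may ask, with Weiss \cite{W81}, whether
\begin{equation}\label{qual}
[X,Y]\in\I\quad\Rightarrow\quad[X^*,Y]\in\I
\end{equation}
for all normal $X$ and all $Y$ in $B(H)$. Such ideals are called \emph{Fuglede stable}, or weakly Fuglede. If $\I$ carries a symmetric quasi-norm, one may ask for the inequality
\begin{equation}\label{quant}
\|[X^*,Y]\|_{\I}\le c\,\|[X,Y]\|_{\I},
\end{equation}
in which case $\I$ is called \emph{Fuglede} \cite{KS}.

The Schatten class $\mathcal S_p$ is Fuglede for $1<p<\infty$ by results of Weiss, of Abdessemed and Davies, and of Shulman. Kissin and Shulman \cite{KS} treated separable ideals with non-trivial Boyd indices, and Xia \cite{Xia} treated Lorentz ideals. We refer to \cite{PSTZ} for this history. In that paper, which is our starting point, Potapov, Sukochev, Tomskova and Zanin settled \eqref{quant} for norms: a symmetric \emph{Banach} operator space over a semifinite factor is Fuglede exactly when its Boyd indices are non-trivial.

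Less is known about \eqref{qual}. The ideal $K(H)$ of compact operators satisfies \eqref{qual} but not \eqref{quant}, the trace class satisfies neither, and the two properties agree for normed ideals under additional hypotheses \cite[Section 5]{KS}. The available singular value estimate is
\begin{equation}\label{known}
\mu([X^*,Y])\le\ca\, S\mu([X,Y]),
\end{equation}
where $S$ is the Calder\'on operator (see \cite[Section 4]{PSTZ}, which builds on \cite{CSZ,STZ}). It cannot decide \eqref{qual}, since its right-hand side is infinite as soon as $[X,Y]$ lies outside the Macaev ideal.

We replace \eqref{known} by an estimate that is attained. Suppose that $\|X\|\|Y\|\le1$ and that the singular values of $[X,Y]$ are dominated by a sequence $1\ge s_1\ge s_2\ge\dots\geq0$. We prove that the $n$-th singular value of $[X^*,Y]$ is at most an absolute constant times
\begin{equation}\label{tilde}
\widetilde s_n=\frac1n\sum_{k\le n}s_k+\sum_{k>n}\frac1k\min\Big\{s_k,\frac nk\Big\}.
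\end{equation}
Conversely, for every such sequence there is one pair $X,Y$ which attains this bound, up to an absolute constant, for all $n$ at once (Theorem \ref{pointwise}). This improves the main theorem of \cite{PSTZ} in three ways.
\begin{itemize}
\item No norm is needed, and the two commutators may lie in different spaces. We describe all pairs of ideals, and all pairs of Calkin spaces over a factor of type II, for which the Fuglede implication holds (Theorems \ref{pairs} and \ref{ideals}).
\item The Boyd index criterion holds for all symmetric quasi-Banach spaces (Theorem \ref{quasi}). The necessity argument of \cite{PSTZ} averages over signs and cyclic permutations, and so relies on local convexity.
\item For a quasi-Banach ideal other than $K(H)$ and $B(H)$, the implication \eqref{qual} alone forces non-trivial Boyd indices. Neither separability nor the Fatou property is assumed.
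\end{itemize}
All positive results hold with $X^*$ replaced by $f(X)$ for any Lipschitz function $f$.

Several ingredients come from earlier work. The upper estimate rests on the weak type inequality of Caspers, Sukochev and Zanin \cite{CSZ}. The passage from weak type to $S$ is due to Sukochev, Tulenov and Zanin \cite{STZ}, who also proved that $S$ is optimal for triangular truncation. Our dyadic decomposition is of the kind used by Aleksandrov and Peller \cite[Section 4]{AP} for logarithmic estimates in the operator norm. The lower estimate uses two model pairs. The first consists of multiplication by $z$ and the planar Cauchy transform; to our knowledge, its use against \eqref{qual} for the trace class goes back to Shulman and Turowska \cite{ST}. The second is a matrix form of the classical extremal example for martingale transforms, with separated scales in the spirit of Bourgain \cite{Bou}. That tensoring with the harmonic sequence produces arithmetic means is known from \cite{DFWW}. Testing \eqref{quant} on tensor products with matrices is the method of \cite{PSTZ}.

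Section \ref{sec_main} states the theorems and derives them from lemmas proved later. Section \ref{sec_suff} contains the upper estimates. Necessity takes three sections: the model pairs (Section \ref{sec_models}), Calkin spaces (Section \ref{sec_calkin}) and quasi-Banach spaces (Section \ref{sec_boyd}).

\section{Preliminaries}

The symbol $\ca$ denotes a positive absolute constant which may change from line to line, and $\|\cdot\|$ is the operator norm, equal to $\infty$ for unbounded operators.

\subsection*{Non-commutative integration theory}

Let $\M$ be a von Neumann algebra on a separable Hilbert space with a faithful normal semifinite trace $\tau$, and let $\SM$ be the algebra of $\tau$-measurable operators. For $A\in\SM$ put
\[
d(\sigma,A)=\tau(\chi_{(\sigma,\infty)}(|A|)),\qquad \mu(t,A)=\inf\{\sigma\ge0:\ d(\sigma,A)\le t\}.
\]
Thus $\mu(t,A)>\sigma$ if and only if $t<d(\sigma,A)$. If $x=\mu(A)$, we also write $d(\sigma,x)$ for $d(\sigma,A)$. We use the standard properties of $\mu$ (see \cite{FK,LSZ}), in particular
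\[
\mu(t+s,A+B)\le\mu(t,A)+\mu(s,B),\qquad \mu(t,A+B)\le\mu(t,A)+\|B\|,
\]
and, for $A,B\in L_2(\M)$,
\begin{equation}\label{duality}
|\tau(AB)|\le\int_0^\infty\mu(A)\mu(B),\qquad
\int_0^t\mu(A)=\sup_{\|Z\|\le1,\ \|Z\|_1\le t}|\tau(Z^*A)|.
\end{equation}
To \emph{cut $V$ at level $a$} is to write $V=V'+V''$ with $V''=u\min\{|V|,a\}$, where $V=u|V|$ is the polar decomposition. Then $\mu(V')=(\mu(V)-a)_+$ and $\mu(V'')=\min\{\mu(V),a\}$.

By a \emph{factor} we mean $B(H)$ with its standard trace (type I), a II$_1$ factor with $\tau(1)=1$, or a II$_\infty$ factor. Given a factor, we call a function on $(0,\infty)$ \emph{admissible} if it equals $\mu(A)$ for some $A\in\SM$. These are the finite, non-negative, non-increasing, right-continuous functions which, in addition, vanish on $[1,\infty)$ in type II$_1$ and are constant between consecutive integers in type I.

A \emph{Calkin space} is a linear subspace $\I\subset\SM$ such that $A\in\I$ and $\mu(B)\le\mu(A)$ imply $B\in\I$. In $B(H)$ these are exactly the two-sided ideals. The set $\mu(\I)=\{\mu(A):A\in\I\}$ is closed under sums and positive multiples \cite[Section 2.4]{LSZ}.

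For a finite non-increasing function $g\ge0$, let $g^\flat$ be the largest admissible function below $g$. In type II it equals $g$ almost everywhere on $(0,\tau(1))$. In type I it equals $g(k-)$ on $(k-1,k)$. We write $g\in\mu(\I)$ to mean $g^\flat\in\mu(\I)$. Put $(D_sg)(t)=g(t/s)$. If $x\in\mu(\I)$ is admissible, then $D_sx\in\mu(\I)$ for all $s>0$.

\subsection*{Commutative theory}

Let $E\ne\{0\}$ be a symmetric quasi-Banach function space on $(0,\tau(1))$, or sequence space in type I. This means that $E$ is complete and that $x\in E$ and $\mu(y)\le\mu(x)$ imply $y\in E$ and $\|y\|_E\le\|x\|_E$. We identify sequences with step functions. Then
\[
E(\M,\tau)=\{A\in\SM:\mu(A)\in E\},\qquad \|A\|_E=\|\mu(A)\|_E,
\]
is a Calkin space. For non-increasing $g$, we interpret $g\in E$ and $\|g\|_E$ through $g^\flat$. The fundamental function $\phi_E(t)=\|\chi_{(0,t)}\|_E$ satisfies $x(t)\phi_E(t)\le\|x\|_E$ for admissible $x$. By completeness and the Aoki--Rolewicz theorem, non-negative $x_k\in E$ satisfy
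\begin{equation}\label{series}
\Big\|\sum_{k\ge0}x_k\Big\|_E\le c_{E,q}\sup_{k\ge0}q^{k}\|x_k\|_E,\qquad q>1,
\end{equation}
and the sum lies in $E$ when the right-hand side is finite.

For $s=n$ or $s=1/n$, $n\in\mathbb N$, let $\|D_s\|$ be the supremum of $\|D_sx\|_E$ over admissible $x$ with $\|x\|_E\le1$. The \emph{Boyd indices} are
\[
\alpha_E=\lim_{n\to\infty}\frac{\log\|D_{1/n}\|}{\log(1/n)},\qquad
\beta_E=\lim_{n\to\infty}\frac{\log\|D_n\|}{\log n}.
\]
They are \emph{non-trivial} if $\alpha_E>0$ and $\beta_E<1$. By submultiplicativity, $\alpha_E>0$ if and only if $\|D_{1/n}\|<1$ for some $n$, and $\beta_E<1$ if and only if $\|D_n\|<n$ for some $n$.

\subsection*{Double operator integrals}

Let $X\in\M$ be normal with spectral measure $e^X$. For a bounded Borel function $\xi$ on ${\rm spec}(X)^2$, put
\[
T_\xi(A)=\iint\xi(z,w)\,de^X(z)\,A\,de^X(w),\qquad A\in L_2(\M).
\]
The map $\xi\mapsto T_\xi$ is a $*$-homomorphism into $B(L_2(\M))$. The symbol $f(z)-f(w)$ gives the map $A\mapsto[f(X),A]$. The one deep result we use is the following case of \cite[Theorem 1.2]{CSZ}.

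\begin{thm}[Caspers, Sukochev, Zanin]\label{weak}
Let $f:\mathbb C\to\mathbb R$ be Lipschitz, and let $\xi$ be one of the functions
\[
\frac{(f(z)-f(w))\,\Re(z-w)}{|z-w|^2},\qquad \frac{(f(z)-f(w))\,\Im(z-w)}{|z-w|^2},
\]
extended by $0$ to $z=w$. Then
\[
\sup_{t>0}t\mu(t,T_\xi(V))\le\ca\|f\|_{\rm Lip}\|V\|_1,\qquad V\in(L_1\cap L_2)(\M).
\]
\end{thm}

For $\varphi\in C_c^\infty(\mathbb C)$ write $\varphi(z)=\int_{\mathbb C}\widehat\varphi(u)e^{i\Re(\overline uz)}\,du$, and set
\[
M_\varphi A=\int_{\mathbb C}\widehat\varphi(u)\,e^{i\Re(\overline uX)}Ae^{-i\Re(\overline uX)}\,du,\qquad A\in\M.
\]
The norm of $M_\varphi$ on $\M$ and on $L_1(\M)$ is at most $\|\widehat\varphi\|_1$, a number unchanged by dilations of $\varphi$. Consequently,
\begin{equation}\label{submaj}
\int_0^t\mu(M_\varphi A)\le\|\widehat\varphi\|_1\int_0^t\mu(A),\qquad t>0.
\end{equation}
The map $M_\varphi$ is weak$^*$ continuous. On the weak$^*$ dense subspace $\M\cap L_2(\M)$ it is the double operator integral with symbol $\varphi(z-w)$. Hence identities between such maps and multiplications by bounded functions of $X$ can be checked on symbols.

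\subsection*{Calder\'on operator and its truncation}

For a non-increasing $x\ge0$ and $0<\lambda\le\infty$, define functions with values in $[0,\infty]$ by
\[
(Cx)(t)=\frac1t\int_0^tx(s)\,ds,\qquad
(C'_\lambda x)(t)=\int_1^\infty\min\Big\{x(tu),\frac\lambda u\Big\}\frac{du}u,
\]
\[
S_\lambda x=Cx+C'_\lambda x.
\]
They are non-increasing in $t$ and non-decreasing in $x$ and $\lambda$. We have $x\le Cx$ and, for finite $\lambda$,
\begin{equation}\label{scaling}
C'_\lambda x\le\lambda,\qquad S_\lambda x=\lambda S_1(x/\lambda).
\end{equation}
The Calder\'on operator is $S=S_\infty$, that is, $(Sx)(t)=\int_0^\infty x(s)\min\{1/t,1/s\}\,ds$. This formula gives $(Sx)(t/2)\le2(Sx)(t)$. By Hardy's lemma it also gives $Sy\le Sx$ whenever $\int_0^ty\le\int_0^tx$ for all $t$.

\section{Main results}\label{sec_main}

\begin{defi}
Let $\I,\J$ be Calkin spaces over a factor $\M$. We call $(\I,\J)$ a Fuglede pair if $[X,Y]\in\I$ implies $[X^*,Y]\in\J$ for all normal $X\in\SM$ and all $Y\in\M$. We call $\I$ Fuglede stable if $(\I,\I)$ is a Fuglede pair. As in \cite{PSTZ}, the space $E(\M,\tau)$ is Fuglede if there is a constant $c_E$ with $\|[X^*,Y]\|_E\le c_E\|[X,Y]\|_E$ whenever $X\in E(\M,\tau)$ is normal and $Y\in\M$.
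\end{defi}

\begin{thm}\label{pointwise}
{\rm(i)} Let $\M$ be a semifinite von Neumann algebra. Let $X\in\SM$ be normal, let $Y\in\M$, and let $\|X\|\|Y\|\le\lambda$, where $0<\lambda\le\infty$. For every Lipschitz function $f:\mathbb C\to\mathbb C$,
\[
\mu([f(X),Y])\le\ca\|f\|_{\rm Lip}\,S_\lambda\mu([X,Y]).
\]

{\rm(ii)} There is an absolute constant $\gamma\in(0,1)$ with the following property. Let $\M$ be a factor and let $x$ be admissible. Assume that
\begin{equation}\label{hyp}
x\le\lambda<\infty,\qquad\text{or}\qquad \M\text{ is finite},\ x\in L_1(0,1),\ \lambda=\infty.
\end{equation}
Then there are a normal $X\in\SM$ and $Y\in\M$ with $\|X\|\le\lambda$, $\|Y\|\le1$,
\[
\mu([X,Y])\le x\qquad\text{and}\qquad \mu(t,[X^*,Y])\ge\gamma\,(S_\lambda x)(t).
\]
The last inequality holds for $t\ge\frac12$ in type {\rm I} and for $0<t<\gamma\tau(1)$ in type {\rm II}.
\end{thm}

\begin{proof}
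Part (i) is Lemma \ref{upper}. For (ii), take a projection $p$ equivalent to $1-p$. Form the direct sum of the pair given by Lemma \ref{dualhardy} under $p$ and the pair given by Lemma \ref{cesaro} under $1-p$. With $d=d(\sigma,x)$, we get $d(\sigma,[X,Y])\le\frac27d+\frac12d\le d$ in type II, and $d(\sigma,[X,Y])\le\lfloor\frac27d\rfloor+\lceil\frac12d\rceil\le d$ in type I. Thus $\mu([X,Y])\le x$. The lower estimates in the two lemmas give
\[
(S_\lambda x)(t)\le5(Cx)(t)+12\mu(t,[X^*,Y])\le\ca\,\mu(t,[X^*,Y])
\]
in the stated range of $t$, provided that $\gamma$ is small enough.
\end{proof}

\begin{thm}\label{pairs}
Calkin spaces $\I,\J$ over a factor $\M$ form a Fuglede pair if and only if every admissible $x\in\mu(\I)$ satisfies the following two conditions.
\begin{itemize}
\item[(a)] If $\M$ is infinite, then $S_1(\min\{x,1\})\in\mu(\J)$.
\item[(b)] If $\M$ is of type {\rm II}, then $\mu(\J)$ contains every admissible function $g$ with $g\le\chi_{(0,1)}S(x\chi_{(0,1)})$.
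\end{itemize}
In this case $[X,Y]\in\I$ implies $[f(X),Y]\in\J$ for every Lipschitz $f:\mathbb C\to\mathbb C$.
\end{thm}

\begin{proof}
Sufficiency and the last assertion are Lemma \ref{pairs_suff}. Necessity is Lemma \ref{pairs_nec}.
\end{proof}

If $x$ is integrable near $0$, then (b) says that $\chi_{(0,1)}S(x\chi_{(0,1)})\in\mu(\J)$. Otherwise it says that $\J$ contains every measurable operator whose support has finite trace.

\begin{thm}\label{quasi}
Let $\M$ be a factor and let $E$ be a symmetric quasi-Banach function or sequence space, according to the type of $\M$. The following are equivalent.
\begin{itemize}
\item[(i)] $E(\M,\tau)$ is Fuglede.
\item[(ii)] $E(\M,\tau)$ is Fuglede stable and, if $\M$ is infinite, $\phi_E$ is unbounded.
\item[(iii)] The Boyd indices of $E$ are non-trivial.
\item[(iv)] There is a constant $c_E$ such that, whenever $X\in\SM$ is normal, $Y\in\M$, $[X,Y]\in E(\M,\tau)$ and $f:\mathbb C\to\mathbb C$ is Lipschitz, we have $[f(X),Y]\in E(\M,\tau)$ and $\|[f(X),Y]\|_E\le c_E\|f\|_{\rm Lip}\|[X,Y]\|_E$.
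\end{itemize}
\end{thm}

\begin{proof}
Assume (iii). For admissible $x$ we have
\[
Sx\le\sum_{j\ge1}2^{-j}D_{2^j}x+\sum_{j\ge0}D_{2^{-j}}x.
\]
The numbers $2^{-j}\|D_{2^j}\|$ and $\|D_{2^{-j}}\|$ decay geometrically, so $\|Sx\|_E\le c_E\|x\|_E$ by \eqref{series}. Theorem \ref{pointwise}(i) now gives (iv), and (iv) implies (i) and Fuglede stability. If $\M$ is infinite, then $\phi_E(1)\le\|D_{1/n}\|\phi_E(n)$, so (iii) also makes $\phi_E$ unbounded. Thus (iii) implies (ii). The implications (i)$\Rightarrow$(iii) and (ii)$\Rightarrow$(iii) are Lemmas \ref{boyd1} and \ref{boyd2}.
\end{proof}

For Banach spaces, (i)$\Leftrightarrow$(iii) is the main theorem of \cite{PSTZ}. For $\M=B(H)$ our results read as follows.

\begin{thm}\label{ideals}
{\rm(i)} Two-sided ideals $\I,\J$ of $B(H)$ form a Fuglede pair if and only if ${\rm diag}(\widetilde s_n)\in\J$ whenever $(s_n)_{n\ge1}$ is the singular value sequence of a contraction in $\I$. Here $\widetilde s_n$ is given by \eqref{tilde}.

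{\rm(ii)} A non-zero symmetric quasi-Banach ideal is Fuglede stable if and only if it equals $K(H)$, equals $B(H)$, or has non-trivial Boyd indices. It is Fuglede exactly in the last case.
\end{thm}

\begin{proof}
If $x$ is the step function of $(s_n)$, then $\widetilde s_n\le(S_1x)(n)\le4\widetilde s_n$. So (i) follows from Theorem \ref{pairs}. By (i), the ideals $K(H)$ and $B(H)$ are Fuglede stable. If $\phi_E$ is bounded, then $\|\cdot\|_E$ is equivalent to the uniform norm on finitely supported sequences. Completeness then gives $c_0\subset E$, and the ideal is $K(H)$ or $B(H)$. The rest follows from Theorem \ref{quasi}.
\end{proof}

For example, if $\I$ is the ideal of finite rank operators, the smallest possible $\J$ is the weak trace class. If $s_n=\log^{-a}(n+2)$ with $a>0$, then $\widetilde s_n$ is of exact order $(\log n)^{-a}\log\log n$. By contrast, \eqref{known} gives $(\log n)^{1-a}$ for $a>1$ and nothing for $a\le1$. In particular, the operators whose singular values are $O((\log n)^{-a})$ for some $a>0$ form a Fuglede stable ideal which is neither $K(H)$ nor contained in the Macaev ideal.

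\section{Proof of sufficiency}\label{sec_suff}

Throughout this section $f:\mathbb C\to\mathbb C$ satisfies $\|f\|_{\rm Lip}\le1$. The first lemma is essentially known \cite{STZ,PSTZ}. We include a short proof of the form we need.

\begin{lem}\label{calderon}
If $X\in\M$ is normal and $Y\in\M\cap L_1(\M)$, then
\[
\mu([f(X),Y])\le\ca\,S\mu([X,Y]).
\]
\end{lem}

\begin{proof}
Let $T$ be the double operator integral with symbol $\frac{f(z)-f(w)}{z-w}$, extended by $0$ to $z=w$. It is a contraction on $L_2(\M)$. Both $T$ and $T^*$ are linear combinations of the operators in Theorem \ref{weak} for $\Re f$ and $\Im f$. So both satisfy the weak type estimate with an absolute constant.

Put $V=[X,Y]$ and $x=\mu(V)$, so that $[f(X),Y]=TV$. Fix $t>0$ and cut $V$ at level $x(t)$. Then $\|V'\|_1\le t(Cx)(t)$, whence $\mu(t,TV')\le\ca(Cx)(t)$.

Let $\|Z\|\le1$ and $\|Z\|_1\le t$. Then $\int_0^t\mu(T^*Z)\le t^{1/2}\|Z\|_2\le t$ and $\mu(s,T^*Z)\le\ca t/s$. By \eqref{duality},
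\[
|\tau(Z^*TV'')|\le\int_0^\infty\mu(T^*Z)\mu(V'')\le tx(t)+\ca\, t\int_t^\infty x(s)\frac{ds}s.
\]
Taking the supremum over $Z$ gives $\mu(t,TV'')\le\ca(Sx)(t)$. Hence $\mu(2t,TV)\le\ca(Sx)(t)\le2\ca(Sx)(2t)$.
\end{proof}

\begin{lem}\label{band}
Let $X\in\M$ be normal and let $\varphi\in C_c^\infty(\mathbb C)$ be supported in $\{|z|\le4h\}$. Then
\[
\|[f(X),M_\varphi A]\|\le\ca\, h\|M_\varphi A\|,\qquad A\in\M.
\]
\end{lem}

\begin{proof}
Put $B=M_\varphi A$. For $a\in\mathbb Z+i\mathbb Z$ let $p_a=e^X(ha+[0,h)^2)$, and let $F=\sum_af(ha)p_a$. Then $\|f(X)-F\|\le\sqrt2h$, so it suffices to estimate $[F,B]$. By the assumption on the support, $p_{a+b}Bp_a=0$ for $|b|>6$. Therefore
\[
[F,B]=\sum_{|b|\le6}\ \sum_a\big(f(ha+hb)-f(ha)\big)\,p_{a+b}Bp_a.
\]
For fixed $b$, the terms of the inner sum have pairwise orthogonal left supports and pairwise orthogonal right supports. So the inner sum has norm at most $6h\|B\|$.
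\end{proof}

\begin{lem}\label{upper}
If $X\in\SM$ is normal, $Y\in\M$ and $\|X\|\|Y\|\le\lambda\le\infty$, then
\[
\mu([f(X),Y])\le\ca\,S_\lambda\mu([X,Y]).
\]
\end{lem}

\begin{proof}
Put $V=[X,Y]$, $W=[f(X),Y]$ and $x=\mu(V)$, and fix $t>0$.

Suppose first that $X$ is bounded. Then we may take $\lambda<\infty$. Replacing $X,Y,f$ by $X/r$, $rY$, $f(r\,\cdot)/r$ changes neither $V$ nor $W$. So we may assume that $\|X\|\le1$ and $\|Y\|\le\lambda$.

Fix $\varphi\in C_c^\infty(\mathbb C)$ equal to $1$ on $\{|z|\le2\}$ and supported in $\{|z|\le4\}$. Put
\[
\psi(z)=\frac{\varphi(z)-\varphi(2z)}z,\qquad P_j=M_{\varphi(2^j\cdot)},\qquad G_j=2^jM_{\psi(2^j\cdot)},\qquad j\ge0.
\]
On both $\M$ and $L_1(\M)$ we have $\|P_j\|\le\ca$ and $\|G_j\|\le\ca2^j$. Comparing symbols, we see that $P_0$ is the identity and that
\[
[X,G_jA]=G_j[X,A]=(P_j-P_{j+1})A,\qquad A\in\M.
\]
Let $k\ge0$ be an integer and cut $V$ at level $x(2^kt)$. Then $\mu(V')\le x\chi_{(0,2^kt)}$ and
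\[
Y=P_kY+\sum_{0\le j<k}G_jV''+Y',\qquad Y'=\sum_{0\le j<k}G_jV'\in\M\cap L_1(\M).
\]
Lemma \ref{band} gives
\[
\|[f(X),P_kY]\|\le\ca2^{-k}\lambda,\qquad \|[f(X),G_jV'']\|\le\ca\, x(2^kt).
\]
Since $[X,Y']=V'-P_kV'$, Lemma \ref{calderon} and \eqref{submaj} give
\[
\mu([f(X),Y'])\le\ca\,S(x\chi_{(0,2^kt)}).
\]
Also $k\,x(2^kt)\log2\le\int_1^{2^k}x(tu)\,du/u$. Adding these estimates, we obtain
\begin{equation}\label{anyk}
\mu(t,W)\le\ca\Big((Cx)(t)+\int_1^{2^k}x(tu)\frac{du}u+2^{-k}\lambda\Big).
\end{equation}

If $x(t)=0$, let $k\to\infty$. Otherwise $0<x(t)\le2\lambda$, and we choose $k\ge0$ with $2^k\le2\lambda/x(t)<2^{k+1}$. Then $2^{-k}\lambda\le x(t)\le(Cx)(t)$. For $1\le u\le2^k$ we have $x(tu)\le x(t)\le2\lambda/u$, so the integral in \eqref{anyk} is at most $2(C'_\lambda x)(t)$. This settles the bounded case.

If $X$ is unbounded and $Y\neq0$, then $\lambda=\infty$. Choose a spectral projection $p$ of $X$ such that $Xp$ is bounded and $\tau(1-p)\le t/4$. Since $W-pWp=(1-p)W+pW(1-p)$, we have $\mu(t,W)\le\mu(t/2,pWp)$. Moreover, $pWp=[f(Xp),pYp]$ and $pVp=[Xp,pYp]$. The bounded case gives $\mu(t,W)\le\ca(Sx)(t/2)\le2\ca(Sx)(t)$.
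\end{proof}

\begin{lem}\label{pairs_suff}
Assume that {\rm(a)} and {\rm(b)} of Theorem \ref{pairs} hold for all admissible $x\in\mu(\I)$. If $X\in\SM$ is normal, $Y\in\M$ and $[X,Y]\in\I$, then $[f(X),Y]\in\J$.
\end{lem}

\begin{proof}
Let $x=\mu([X,Y])$. Choose a spectral projection $p$ of $X$ such that $Xp$ is bounded and $\tau(1-p)\le1$. We take $p=1$ in type I and $p=0$ in type II$_1$. Write $Y=Y_0+Y_1+Y_2$, where
\[
Y_0=pYp,\qquad Y_1=(1-p)Y,\qquad Y_2=pY(1-p).
\]
Let $\lambda=\max\{1,2\|Xp\|\|Y\|\}$. Then $\mu([Xp,Y_0])\le\min\{x,\lambda\}$. Lemma \ref{upper} and \eqref{scaling} give
\[
\mu([f(X),Y_0])=\mu([f(Xp),Y_0])\le\ca\,\lambda\, S_1(\min\{x,1\}).
\]
Thus $[f(X),Y_0]\in\J$ by (a). For $l=1,2$ we have $\mu([X,Y_l])\le x\chi_{(0,1)}$, and $\mu([f(X),Y_l])$ vanishes on $[1,\infty)$. Thus $[f(X),Y_l]\in\J$ by Lemma \ref{upper} and (b).
\end{proof}

\section{Proof of necessity: two model pairs}\label{sec_models}

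The first model is responsible for the term $Cx$. Its finite-dimensional version, with dimension linear in $n$, is what fits into a finite factor.

\begin{lem}\label{model1}
There is an absolute constant $K\in\mathbb N$ with the following property. For every $n\in\mathbb N\cup\{\infty\}$ there are contractions $N,Y$ on a separable Hilbert space of dimension at most $Kn$ such that $N$ is normal, $[N,Y]$ is a contraction of rank one, and the $k$-th singular value of $[N^*,Y]$ is at least $\frac1{Kk}$ for all integers $1\le k\le n$.
\end{lem}

\begin{proof}
It suffices to bound $\|N\|$ and $\|Y\|$ by absolute constants and then rescale. Let $h(z)=\overline z/z$. As distributions, $\db h=1/z$, and $\db(1/z)$ is $\pi$ times the Dirac mass at $0$. Hence
\begin{equation}\label{fundamental}
\int_{\mathbb C}h\,\db^2\psi=\pi\psi(0),\qquad\psi\in C_c^\infty(\mathbb C).
\end{equation}
Fix a non-zero smooth function $\theta$ supported in $[\frac14,\frac34]^2\subset\mathbb C$.

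\emph{The case $n=\infty$.} On $L_2([0,1]^2)$, let $N$ be multiplication by $z$ and let $Y$ have kernel $1/(z-w)$. The Schur test shows that $Y$ is bounded. The kernel of $[N,Y]$ is $1$, and the kernel of $[N^*,Y]$ is $h(z-w)$.

For $l\in\mathbb N$, consider the span of the $l^2$ disjointly supported functions $\theta(lz-c)$, $c\in\{0,\dots,l-1\}^2$. For $u$ in this span, $[N^*,Y]\db^2u=\pi u$ by \eqref{fundamental}, and $\|\db^2u\|_2\le\ca l^2\|u\|_2$. So $[N^*,Y]$ is bounded below by $(\ca l^2)^{-1}$ on a space of dimension $l^2$. Take $l=\lceil\sqrt k\rceil$.

\emph{The case $n<\infty$.} We first find a discrete substitute for \eqref{fundamental}. Put
\[
(\delta u)(z)=\frac14\sum_{\omega^4=1}\omega\,u(z+\omega).
\]
By Taylor's formula, $|(\delta-\db)u|(z)\le\ca\sup_{|w-z|\le1}|\nabla^3u(w)|$ and $|\delta u|(z)\le\ca\sup_{|w-z|\le1}|\nabla u(w)|$. Since $\delta^2-\db^2=(\delta-\db)(\delta+\db)$, it follows that
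\begin{equation}\label{taylor}
|\delta^2u-\db^2u|(z)\le\ca\sup_{|w-z|\le2}|\nabla^4u(w)|.
\end{equation}
On the lattice $\mathbb Z+i\mathbb Z$ define $h_0(a)=h(a+\frac12)$ and $\kappa=\delta^2h_0$. Away from the origin, $\db^2h=0$ and $|\nabla^4h(z)|\le\ca|z|^{-4}$. Thus \eqref{taylor} gives $|\kappa(a)|\le\ca(1+|a|)^{-4}$. For $\psi\in C_c^\infty(\mathbb C)$ with $\psi(0)=1$, summation by parts and \eqref{taylor} give
\[
\sum_a\kappa(a)\psi\Big(\frac aL\Big)=\frac1{L^2}\sum_ah\Big(\frac{a+1/2}L\Big)(\db^2\psi)\Big(\frac aL\Big)+O(L^{-2}).
\]
Letting $L\to\infty$ and using \eqref{fundamental}, we obtain
\begin{equation}\label{kappa}
\sum_a\kappa(a)=\pi,\qquad\sum_a|a||\kappa(a)|<\infty.
\end{equation}

Let $M\ge L\ge L_0$ be integers, where $L_0>8$ is a large absolute constant. Let $\Lambda=\{0,\dots,M-1\}^2$ and $\Gamma=(h_0(a-b))_{a,b\in\Lambda}$. Let $F_L$ be the span of the lattice functions
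\[
a\mapsto\theta(a/L-c),\qquad c\in\{0,\dots,\lfloor M/L\rfloor-1\}^2.
\]
Each of them has $\ell_2$-norm at least $L/\ca$, because $L_0$ is large. The lattice $2$-neighbourhoods of their supports are disjoint and lie in $\Lambda$. So every $u\in F_L$ satisfies
\[
\|\delta^2u\|_2\le\ca L^{-2}\|u\|_2,\qquad\|u(\cdot-b)-u\|_2\le\ca|b|L^{-1}\|u\|_2.
\]
The second estimate is immediate for $|b|=1$ and follows for all lattice vectors $b$ by telescoping. Together with \eqref{kappa}, it gives
\[
\|\kappa*u-\pi u\|_2\le\ca L^{-1}\|u\|_2\le\|u\|_2,
\]
again because $L_0$ is large. Now $\Gamma\delta^2u$ is the restriction of $h_0*\delta^2u=\kappa*u$ to $\Lambda$. Hence
\[
\|\Gamma\delta^2u\|_2\ge\|u\|_2\ge\ca^{-1}L^2\|\delta^2u\|_2,\qquad u\in F_L.
\]
In particular, $\delta^2$ is injective on $F_L$, and $\Gamma$ has at least $\lfloor M/L\rfloor^2$ singular values which are at least $\ca^{-1}L^2$.

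Take $M=L_0\lceil\sqrt n\rceil$. For $k\le n$ take $L=\lfloor M/\lceil\sqrt k\rceil\rfloor$. Then $L\ge L_0$, $\lfloor M/L\rfloor^2\ge k$ and $L\ge M/(4\sqrt k)$. So the $k$-th singular value of $M^{-2}\Gamma$ is at least $(\ca k)^{-1}$.

Finally, let $Z={\rm diag}(a)_{a\in\Lambda}$ and $G=((a-b+\frac12)^{-1})_{a,b\in\Lambda}$, and put
\[
N=\frac1M\begin{pmatrix}Z+\frac12&0\\0&Z\end{pmatrix},\qquad Y=\frac1M\begin{pmatrix}0&G\\0&0\end{pmatrix}.
\]
Then $\|N\|\le2$, and $\|Y\|\le\ca$ by the Schur test. The only non-zero block of $[N,Y]$ has all entries equal to $M^{-2}$, so it has rank one and norm one. The only non-zero block of $[N^*,Y]$ is $M^{-2}\Gamma$. The dimension is $2M^2\le8L_0^2n$.
\end{proof}

The second model is responsible for the term $C'_\lambda x$.

\begin{lem}\label{model2}
Let $\nu_1\ge\dots\ge\nu_m>0$. There are $N,Y\in M_{2^m}(\mathbb C)$ such that $N$ is normal, $\|N\|\le\sum_j8^j\nu_j$, $\|Y\|\le1$, and
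\[
\|[N^*,Y]\|\ge\frac23\sum_{j=1}^m\nu_j,\qquad d(2\sigma,[N,Y])\le\sum_{j:\,\nu_j>\sigma}2^j,\quad\sigma>0.
\]
\end{lem}

\begin{proof}
Let $Z=\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$, $F=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and $Q=\frac12(1+F)$. In $M_2(\mathbb C)^{\otimes m}$, let $Z_j$ be the copy of $Z$ in the $j$-th factor. Put
\[
N=\sum_{j=1}^m8^{-j}i^jZ_j,\qquad R_j=\sum_{j<l\le m}8^{-l}i^lZ_l,\qquad V_j=1^{\otimes(j-1)}\otimes F\otimes Q^{\otimes(m-j)}.
\]
Then $N$ is a normal contraction and $\|R_j\|\le8^{-j}/7$.

Let $\mathcal A_j$ be the space of matrices of the form $1^{\otimes(j-1)}\otimes b$ which anticommute with $Z_j$. It contains $V_j$. For $y\in\mathcal A_j$,
\[
[N,y]=2\cdot8^{-j}i^jZ_jy+[R_j,y]\in\mathcal A_j,\qquad\text{so}\qquad\|[N,y]\|\ge\tfrac{12}7\,8^{-j}\|y\|.
\]
Hence $[N,\cdot\,]$ is invertible on $\mathcal A_j$, and there is $Y_j\in\mathcal A_j$ with $[N,Y_j]=V_j$ and $\|Y_j\|\le\frac7{12}8^j$. Since $(-1)^j\overline{i^j}=i^j$, we have
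\[
\|(-1)^j[N^*,Y_j]-V_j\|=\|[(-1)^jR_j^*-R_j,Y_j]\|\le4\|R_j\|\|Y_j\|\le\tfrac13.
\]
Put $Y=\sum_j(-1)^j\nu_jY_j$. Every $V_j$ is the identity on the range of $Q^{\otimes m}$. Therefore
\[
\|[N^*,Y]\|\ge\Big\|\sum_j\nu_jV_j\Big\|-\frac13\sum_j\nu_j=\frac23\sum_j\nu_j.
\]

The matrix $[N,Y]=\sum_j(-1)^j\nu_jV_j$ is diagonal in the product basis built from the eigenvectors of $F$. Index this basis by the sequences $\varepsilon\in\{\pm1\}^m$ of eigenvalues. There are $2^{l-1}$ sequences whose last entry equal to $-1$ is in position $l$. On the corresponding vectors, $V_j$ equals $0$ for $j<l$, equals $-1$ for $j=l$, and equals $1$ for $j>l$. The eigenvalue of $[N,Y]$ there has modulus at most
\[
\nu_l+\Big|\sum_{j>l}(-1)^j\nu_j\Big|\le2\nu_l.
\]
On the one remaining vector, the eigenvalue has modulus at most $\nu_1$. This proves the bound on $d(2\sigma,[N,Y])$. To get the stated norms, multiply $N$ and divide $Y$ by $\sum_j8^j\nu_j$.
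\end{proof}

\section{Proof of necessity for Calkin spaces}\label{sec_calkin}

Let $\M$ be a factor and let $p\in\M$ be a projection with $\tau(p)=\frac12\tau(1)$. Consider countably many pairs $N_k,Y_k\in B(H_k)$, with $H_k$ separable, $N_k$ normal, $\|N_k\|\le\lambda$ and $\|Y_k\|\le1$. Here $\lambda=\infty$ is allowed only if $\M$ is finite. Let $w_k>0$ be weights, which must be integers in type I. If $\M$ is finite, assume that
\begin{equation}\label{size}
\sum_kw_k\dim H_k\le\tfrac12.
\end{equation}
Under $p$ we can choose pairwise orthogonal projections, $\dim H_k$ of them with trace $w_k$ for each $k$. Projections of equal finite trace are equivalent. So $\bigoplus_kB(H_k)$, with the trace $\sum_kw_k{\rm Tr}$, has a normal trace-preserving embedding into $p\M p$, not necessarily unital.

Let $X$ and $Y$ be the images of $\bigoplus N_k$ and $\bigoplus Y_k$. If $X$ is unbounded, it is affiliated with a finite algebra and hence measurable. Thus $X\in\SM$ is normal, $\|X\|\le\lambda$, $\|Y\|\le1$, and both operators are supported under $p$. We call a pair with these properties a \emph{$\lambda$-pair under $p$}, and we say that this one \emph{realises} the given family. We have
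\[
d(\sigma,[X,Y])=\sum_kw_k\,d(\sigma,[N_k,Y_k]),\qquad d(\sigma,[X^*,Y])=\sum_kw_k\,d(\sigma,[N_k^*,Y_k]).
\]
We shall also use the elementary estimate
\begin{equation}\label{dyadic}
r\le\sum_{k\in\mathbb Z:\ 2^k<r}2^k\le2r,\qquad 0\le r\le\infty.
\end{equation}

\begin{lem}\label{dualhardy}
Let $x$ be admissible and assume \eqref{hyp}. There is a $\lambda$-pair under $p$ such that $d(\sigma,[X,Y])\le\frac27d(\sigma,x)$ for all $\sigma>0$, and
\[
(C'_\lambda x)(t)\le4x(t)+12\mu(t,[X^*,Y])
\]
for all $t>0$ in type {\rm II} and all $t\ge\frac12$ in type {\rm I}.
\end{lem}

\begin{proof}
Let $k$ run over $\mathbb Z$ in type II and over the non-negative integers in type I. Put
\[
\nu_{k,j}=\min\{x(2^k16^j),16^{-j}\lambda\},\quad j\ge1,\qquad\Sigma_k=\sum_{j\ge1}\nu_{k,j}.
\]
By \eqref{hyp}, each $\Sigma_k$ is finite. Discard those $k$ with $\Sigma_k=0$. For the others, let $m_k$ be the least integer with $\sum_{j\le m_k}\nu_{k,j}\ge\frac34\Sigma_k$, so that $\nu_{k,m_k}>0$. Apply Lemma \ref{model2} to $\nu_{k,1},\dots,\nu_{k,m_k}$ to obtain $N_k,Y_k$. Then $\|N_k\|\le\sum_j2^{-j}\lambda\le\lambda$.

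We realise the pairs $\frac12N_k,Y_k$ with weights $2^k$. By \eqref{dyadic},
\begin{equation}\label{count}
\sum_{j\ge1}\ \sum_{k:\ 2^k16^j<r}2^{k+j}\le2r\sum_{j\ge1}8^{-j}=\frac27r.
\end{equation}
If $\M$ is finite, then $2^k16^{m_k}<1$, so \eqref{count} with $r=1$ gives \eqref{size}. In all types, $\nu_{k,j}>\sigma$ implies $2^k16^j<d(\sigma,x)$. So Lemma \ref{model2} and \eqref{count} with $r=d(\sigma,x)$ give the bound on $d(\sigma,[X,Y])$.

Let $2^{k-1}\le t<2^k$. The $k$-th pair has weight $2^k>t$, and hence
\[
\mu(t,[X^*,Y])\ge\tfrac12\cdot\tfrac23\cdot\tfrac34\,\Sigma_k=\tfrac14\Sigma_k.
\]
This is trivially true for discarded $k$. For $u\ge2\cdot16^j$ we have $\min\{x(tu),\lambda/u\}\le\nu_{k,j}$. Splitting the integral at the points $2\cdot16^j$, $j\ge1$, we get
\[
(C'_\lambda x)(t)\le x(t)\log32+\Sigma_k\log16\le4x(t)+12\mu(t,[X^*,Y]).\qedhere
\]
\end{proof}

\begin{lem}\label{cesaro}
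Let $x$ be admissible, assume \eqref{hyp}, and put $\varepsilon=\frac1{14K}$. There is a $\lambda$-pair under $p$ such that, for all $\sigma>0$, $d(\sigma,[X,Y])$ is at most $\frac12d(\sigma,x)$ in type {\rm II} and at most $\lceil\frac12d(\sigma,x)\rceil$ in type {\rm I}, and
\[
\mu(t,[X^*,Y])\ge\frac\varepsilon{3K}(Cx)(t),\qquad0<t<\varepsilon\tau(1).
\]
\end{lem}

\begin{proof}
We may assume that $x\ne0$. In type II put $a_l=x(2^l)$ and $w_l=\varepsilon2^l$ for $l\in\mathbb Z$. In type I put $a_l=x(2l+\frac12)$ and $w_l=1$ for $l\ge0$. Discard those $l$ with $a_l=0$, and let
\[
\rho(\sigma)=\sum_{l:\ a_l>\sigma}w_l.
\]
In type II, \eqref{dyadic} gives $\varepsilon d(\sigma,x)\le\rho(\sigma)\le2\varepsilon d(\sigma,x)$. In type I, $\rho(\sigma)=\lceil\frac12d(\sigma,x)\rceil$.

Let $n_l=\infty$ if $\M$ is infinite, and $n_l=\lceil3a_l/\|x\|_1\rceil$ if $\M$ is finite. Let $N_l,Y_l$ be given by Lemma \ref{model1} with $n=n_l$. We realise the pairs $a_lN_l,Y_l$ with weights $w_l$. If $\M$ is finite, then \eqref{size} holds, because $\sum_l2^lx(2^l)\le2\|x\|_1$ and so
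\[
\sum_lw_lKn_l\le\varepsilon K\sum_{l<0}2^l\Big(1+\frac{3a_l}{\|x\|_1}\Big)\le7\varepsilon K=\frac12.
\]
Each $[N_l,Y_l]$ is a contraction of rank one. Hence $d(\sigma,[X,Y])\le\rho(\sigma)$, which is the first assertion.

Let $0<s<\tau(1)$ and $\sigma=\frac13(Cx)(s)$. If $\M$ is finite, then $\sigma\ge\frac13\|x\|_1$. So in all types $a_l>k\sigma$ implies $k\le n_l$, and then the $k$-th singular value of $a_l[N_l^*,Y_l]$ exceeds $\sigma/K$. Consequently,
\[
d\Big(\frac\sigma K,[X^*,Y]\Big)\ge\sum_{k\ge1}\rho(k\sigma)\ge\varepsilon\sum_{k\ge1}d(k\sigma,x)\ge\varepsilon\int_0^s\Big(\frac{x(u)}\sigma-1\Big)du=2\varepsilon s.
\]
It follows that $\mu(\varepsilon s,[X^*,Y])\ge\frac1{3K}(Cx)(s)\ge\frac\varepsilon{3K}(Cx)(\varepsilon s)$.
\end{proof}

This completes the proof of Theorem \ref{pointwise}, which we now apply.

\begin{lem}\label{pairs_nec}
If $(\I,\J)$ is a Fuglede pair, then every admissible $x\in\mu(\I)$ satisfies {\rm(a)} and {\rm(b)} of Theorem \ref{pairs}.
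\end{lem}

\begin{proof}
For (a), apply Theorem \ref{pointwise}(ii) to $\min\{x,1\}$ with $\lambda=1$. In type I the values $t<\frac12$ play no role in the definition of $g^\flat$.

For (b), let $g\le\chi_{(0,1)}S(x\chi_{(0,1)})$ be admissible. Suppose first that $x$ is integrable on $(0,1)$. Choose a projection $e$ with $\tau(e)=1$, and apply Theorem \ref{pointwise}(ii) in the II$_1$ factor $e\M e$ to $x\chi_{(0,1)}$ with $\lambda=\infty$. We obtain $[X,Y]\in\I$, so $[X^*,Y]\in\J$. Moreover, $\gamma g(t)\le\mu(\gamma t,[X^*,Y])$ for all $t>0$. Dilation invariance gives $g\in\mu(\J)$.

Suppose now that $\int_0^1x=\infty$. For $k\ge1$ choose $L_k$ so large that $x_k=\min\{x,L_k\}\chi_{(0,1)}$ satisfies $\gamma\|x_k\|_1\ge g(2^{-k})$. Choose pairwise orthogonal projections $e_k$ with $\tau(e_k)=2^{-k}$. Apply Theorem \ref{pointwise}(ii) to $x_k$ in $(e_k\M e_k,2^k\tau)$ with $\lambda=\infty$. In terms of $\tau$, the resulting pair satisfies
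\[
d(\sigma,[X_k,Y_k])\le2^{-k}d(\sigma,x),\qquad\mu(t,[X_k^*,Y_k])\ge\gamma\|x_k\|_1,\quad 0<t<\gamma2^{-k}.
\]
The operator $X=\bigoplus X_k$ is measurable, since its support has finite trace, and $Y=\bigoplus Y_k$ is a contraction. Summing over $k$ gives $\mu([X,Y])\le x$, so $[X^*,Y]\in\J$. For $2^{-k}\le t<2^{1-k}$ we have $\mu(\gamma t/2,[X^*,Y])\ge g(2^{-k})\ge g(t)$. Again $g\in\mu(\J)$.
\end{proof}

\section{Proof of necessity for quasi-Banach spaces}\label{sec_boyd}

In this section $\M$ and $E$ are as in Theorem \ref{quasi}.

\begin{lem}\label{boyd1}
If $E(\M,\tau)$ is Fuglede, then $\alpha_E>0$ and $\beta_E<1$.
\end{lem}

\begin{proof}
For a matrix $B$ with singular values $s_k(B)$, let $B\otimes x$ denote the decreasing rearrangement of the disjoint sum of the functions $s_k(B)x$.

Let $N,Y\in M_q(\mathbb C)$ with $N$ normal. Let $x\in E$ be admissible and supported in $(0,\tau(1)/q)$; this is no restriction if $\M$ is infinite. Write $\M=M_q(\mathbb C)\otimes e\M e$ with $\tau(e)=\tau(1)/q$. Choose a positive $A\in\mathcal S(e\M e,\tau)$ with $\mu(A)=x$. The Fuglede inequality for $N\otimes A\in E(\M,\tau)$ and $Y\otimes1$ reads
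\begin{equation}\label{tensor}
\|[N^*,Y]\otimes x\|_E\le c_E\|[N,Y]\otimes x\|_E.
\end{equation}

\emph{The lower index.} Take $N,Y$ from Lemma \ref{model2} with $\nu_1=\dots=\nu_m=1$, so that $q=2^m$ and $\|[N,Y]\|\le2$. For any admissible $x\in E$, the function $y=(D_{1/q}x)^\flat$ may be used in \eqref{tensor}, and $D_qy\le x$. Therefore
\[
\tfrac23m\|y\|_E\le2c_E\|D_qy\|_E\le2c_E\|x\|_E.
\]
Thus $\|D_{2^{-m}}\|\le3c_E/m$, and $\alpha_E>0$.

\emph{The upper index.} Let $B={\rm diag}(1,\frac12,\dots,\frac1n)$. By Lemma \ref{model1} and \eqref{tensor}, $\|B\otimes x\|_E\le Kc_E\|x\|_E$ for admissible $x$ supported in $(0,\tau(1)/(Kn))$. We apply this twice. With $q=Kn^2$, every admissible $x\in E$ supported in $(0,\tau(1)/q)$ satisfies
\[
\|B\otimes B\otimes x\|_E\le(Kc_E)^2\|x\|_E.
\]
The matrix $B\otimes B$ has $r=\sum_{k\le n}\lfloor n/k\rfloor$ singular values which are at least $1/n$. Hence $D_rx\le n\,B\otimes B\otimes x$. Since $r/n\to\infty$, we can fix $n$ such that
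\begin{equation}\label{half}
\|D_rx\|_E\le\tfrac r2\|x\|_E
\end{equation}
for all these $x$. If $\M$ is infinite, this says that $\|D_r\|<r$.

If $\M$ is finite, let $x\in E$ be admissible, let $l\ge1$, and put $y=x\chi_{(0,1/(qr^l))}$. Then $D_{r^l}x\le D_qD_{r^l}y$ on $(0,1)$. The estimate \eqref{half} applies to each of $y,D_ry,\dots,D_{r^{l-1}}y$. So $\|D_{r^l}\|\le\|D_q\|(r/2)^l$, which is less than $r^l$ for large $l$. In both cases $\beta_E<1$.
\end{proof}

\begin{lem}\label{boyd2}
Let $E(\M,\tau)$ be Fuglede stable. If $\M$ is infinite, assume that $\phi_E$ is unbounded. Then $\alpha_E>0$ and $\beta_E<1$.
\end{lem}

\begin{proof}
Conditions (a) and (b) of Theorem \ref{pairs} hold with $\I=\J=E(\M,\tau)$. Every admissible $x\in E$ is integrable near $0$. This is clear in type I. In type II, (b) would otherwise put $g(t)=\chi_{(0,1)}(t)/(t\phi_E(t))$ in $E$, although $g\phi_E$ is unbounded.

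For admissible $x\in E$ define
\[
(Rx)(t)=(S_1x)(t)+\chi_{(0,1)}(t)\int_t^1x(s)\frac{ds}s.
\]
We claim that $Rx\in E$. Let $y=\min\{x,1\}$. Then $C'_1x=C'_1y\le1$. Since $x$ is integrable on $(0,1)$ and bounded on $[1,\infty)$, there is $c_x\ge1$ with $Cx\le c_xCy$ on $[1,\infty)$. Hence
\[
Rx\le\chi_{(0,1)}\big(1+S(x\chi_{(0,1)})\big)+c_xS_1y.
\]
The first term lies in $E$ by (b) in type II, and trivially in type I. The second lies in $E$ by (a) if $\M$ is infinite, and because it is bounded if $\M$ is finite. This proves the claim.

Next, there are $\eta\in(0,1]$ and $b<\infty$ such that
\begin{equation}\label{uniform}
\|Rx\|_E\le b\eta\quad\text{for all admissible }x\text{ with }\|x\|_E\le\eta.
\end{equation}
Otherwise we could find admissible $x_k$ with $\|x_k\|_E\le2^{-k}$ and $\|Rx_k\|_E\ge k$. By \eqref{series}, $x=\sum_kx_k$ would lie in $E$. Since $Rx\ge Rx_k$ for all $k$, this contradicts the claim.

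\emph{The upper index.} The operator $C$ is homogeneous and $Cx\le Rx$. So \eqref{uniform} gives $\|Cx\|_E\le b\|x\|_E$ for all admissible $x\in E$. On $(0,\tau(1))$ we have $Cx\le2(Cx)^\flat$, and therefore $\|C^2x\|_E\le2b^2\|x\|_E$. On the other hand,
\[
(C^2x)(t)=\int_0^1x(tu)\log\frac1u\,du\ge\frac{\log n}n\,x\Big(\frac tn\Big).
\]
Thus $\|D_n\|\le2b^2n/\log n$, and $\beta_E<1$.

\emph{The lower index.} Put $m_n=n$ if $\M$ is finite, and $m_n=\min\{n,\phi_E(n)\}$ otherwise. Then $m_n\to\infty$. Fix $n$ with $m_n>1$, and let $x$ be admissible with $\|x\|_E=\eta$. We claim that
\begin{equation}\label{last}
(Rx)(t)\ge x(n^2t)\log m_n,\qquad t>0.
\end{equation}
For $t\le1/n$ we have $(Rx)(t)\ge\int_t^{nt}x(s)\,ds/s\ge x(n^2t)\log n$. For $t>1/n$ we have $x(n^2t)\le x(n)\le1/m_n$. Indeed, $x(n)=0$ if $\M$ is finite, and $x(n)\phi_E(n)\le\eta\le1$ otherwise. Hence $\min\{x(tu),1/u\}\ge x(n^2t)$ for $1\le u\le m_n$, and $(C'_1x)(t)\ge x(n^2t)\log m_n$. This proves \eqref{last}.

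By \eqref{uniform} and \eqref{last}, $\|D_{1/n^2}\|\le b/\log m_n$, which tends to $0$. Therefore $\alpha_E>0$.
\end{proof}

\end{document}
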